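\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$k$-gonal curves on K3 and Abelian surfaces]{Counting $k$-gonal curves on K3 and Abelian surfaces with quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge 2$ and every $g$, we determine the number of $k$-gonal curves of geometric genus $g$ through $2k-2$ general points of a general primitively polarized K3 or Abelian surface. The answer is a Catalan number times a coefficient of a product built from MacMahon's sum-of-divisors functions. These are actual counts rather than virtual ones: we prove that every curve is immersed and occurs with multiplicity one.
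\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(S,\beta)$ be a general primitively polarized complex K3 or Abelian surface. Put $b=0$ in the first case and $b=1$ in the second, and write
\[
\beta^2=2d+2b-2 .
\]
Curves of geometric genus $g$ in the homology class $\beta$ move in $g$-dimensional families, and carrying a pencil of degree $k$ imposes $g-2k+2$ conditions. This leaves $2k-2$ parameters, whatever the genus.

\begin{question}\label{q_main}
How many $k$-gonal curves of geometric genus $g$ in the class $\beta$ pass through $2k-2$ general points of $S$?
\end{question}

Precisely, a \emph{solution} consists of a smooth connected curve $C$ of genus $g$, a map $f:C\to S$ of class $\beta$ whose image contains the given points, and a map $\pi:C\to\PP^1$ of degree $k$. Solutions are taken up to isomorphisms of $C$ and of $\PP^1$. Since $\beta$ is primitive, $f$ is birational onto its image. Let $N_{g,k,d}$ be the number of solutions.

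\begin{remark}
When $g=2k-2$, a general curve has
\[
c_k=\frac1k\binom{2k-2}{k-1}
\]
pencils of degree $k$, and the question is essentially the one answered by Bryan and Leung \cite{BL1,BL2}. When $k=2$ and $S$ is Abelian, it is equivalent to Rose's problem of counting hyperelliptic curves up to translation \cite{Ro}.
\end{remark}

MacMahon's functions
\[
A_i(q)=\sum_{0<m_1<\dots<m_i}\frac{q^{m_1+\dots+m_i}}{(1-q^{m_1})^2\cdots(1-q^{m_i})^2},\qquad A_0=1,
\]
are quasi-modular forms \cite{AR}. We collect them in the series
\[
H(x)=\sum_{i\ge0}A_i(q)\,x^{2i+1}=x\prod_{m\ge1}\Big(1+\frac{x^2q^m}{(1-q^m)^2}\Big),
\qquad \dot H=q\frac{\partial H}{\partial q}.
\]
Our main theorem answers Question \ref{q_main} in all cases.

\begin{theorem}\label{thm_main}
Let $k\ge2$. For a general surface and general points there are finitely many solutions. Each is a reduced point of the moduli space of solutions, and in each the map $f$ is an immersion. For K3 surfaces,
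\begin{equation}\label{eq_k3}
\sum_{g,d}N_{g,k,d}\,x^{2g+2k-2}q^d=c_k\,\dot H^{\,2k-2}\prod_{m\ge1}(1-q^m)^{-24},
\end{equation}
and for Abelian surfaces,
\begin{equation}\label{eq_ab}
\sum_{g,d}N_{g,k,d}\,x^{2g+2k-2}q^d=(2k-2)\,c_k\,\dot H^{\,2k-3}H^3 .
\end{equation}
\end{theorem}

Thus in each genus the generating function is a quasi-modular form, multiplied in the K3 case by the Yau--Zaslow series. The curves counted have gonality exactly $k$, since by the theorem those of smaller gonality cannot pass through so many general points. Table \ref{tbl} lists the first trigonal numbers.

\begin{table}[ht]
\begin{tabular}{c|ccccc||cccc}
 &\multicolumn{5}{c||}{K3}&\multicolumn{4}{c}{Abelian}\\
$d$&4&5&6&7&8&3&4&5&6\\ \hline
$g=4$&2&96&2328&38304&483252&8&144&1152&5856\\
$g=5$&0&0&24&1104&25992&0&24&576&6000\\
$g=6$&0&0&0&0&108&0&0&24&816\\
$g=7$&0&0&0&0&0&0&0&0&8
\end{tabular}
\medskip
\caption{The numbers $N_{g,3,d}$.}\label{tbl}
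\end{table}

Earlier work on Question \ref{q_main} concerns either existence or virtual counts. Ciliberto and Knutsen \cite{CK} for K3 surfaces, and Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} for Abelian surfaces, determined when such curves exist and produced families of the expected dimension.

Oberdieck \cite[Theorem 2]{Ob} obtained the right side of \eqref{eq_k3}, up to a factor $q$ and with $x=y^{1/2}+y^{-1/2}$, as a series of reduced Gromov--Witten invariants of the Hilbert scheme of $k$ points. He predicted that for $k=2$ it gives the true number of hyperelliptic curves, and noted that similar conjectures can be made for higher gonality. What is new in \eqref{eq_k3} is that it is the true count, for every $k$.

For Abelian surfaces, Rose \cite{Ro} introduced MacMahon's functions into the hyperelliptic problem, assuming the crepant resolution conjecture. Bryan, Oberdieck, Pandharipande and Yin \cite{BOPY} corrected the resulting numbers and derived them under a transversality hypothesis, and some have been confirmed by direct construction \cite{BGS}. The case $k=2$ of \eqref{eq_ab} agrees with \cite{BOPY}. For $k\ge3$ we know of no earlier formula, even a virtual one.

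The proof explains each factor. We specialize $S$ to an elliptic surface over a curve $B$ of genus $b$. A solution then breaks into a copy of $B$ and tails in the fibres. The point conditions force the pencil on $B$ to be one of $c_k$ simply branched pencils. It follows that, however large $k$ is, every tail of positive genus is \emph{hyperelliptic}, and sits at one of the $2k-2+2b$ ramification points. These tails turn out to be the tangential covers of Treibich and Verdier \cite{TV,Tr}, and $H$ counts them. A tail through a prescribed point contributes $\dot H$ instead.

Several ingredients are borrowed. The ruled surface that carries the tails was used for similar degenerations by Chen \cite{Ch} and Zahariuc \cite{Za}. The analysis of the pencil on $B$ follows the theory of limit linear series \cite{EH}. The appearance of partitions at nodal fibres goes back to \cite{BL2,Ch}. Our upper bound for the number of tails adapts Rose's use of the Yau--Zaslow formula on a Kummer surface, together with Graber's bookkeeping of exceptional curves \cite{Gr}.

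Section \ref{sec_prelim} sets up the specialization and constructs the tails. Section \ref{sec_main} shows that there are no other tails, classifies the limits of solutions, and proves Theorem \ref{thm_main}. Section \ref{sec_low} checks two entries of Table \ref{tbl} independently. Appendix \ref{app} contains the deformation theory.

\section{Preliminaries}\label{sec_prelim}

\subsection{Pencils on the base}

Let $B$ be $\PP^1$ if $b=0$ and a general elliptic curve if $b=1$. Put
\[
m=2k-2-b .
\]
We say that a $g^1_k$ on $B$ is \emph{ramified} at $z$ if its Wronskian vanishes there, so that base points count as ramification points.

\begin{lemma}\label{lem_pencil}
The $g^1_k$'s ramified at $m$ general points of $B$ form a reduced scheme of length $c_k$. Each is base point free and has $2k-2+2b$ distinct branch values. No $g^1_k$ is ramified at $m+1$ general points.
\end{lemma}

\begin{proof}
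By Riemann's existence theorem, maps $B\to\PP^1$ of degree $j$ with $r$ branch values depend on at most $r-3b$ parameters modulo $PGL_2$, and $r\le 2j-2+2b$. If the moving part of our pencil has degree $j$, at most $k-j$ of the given points are base points. Hence $m-(k-j)\le r-3b\le 2j-2-b$, which forces $j=k$ and $r=2k-2+2b$.

The variety $G$ of $g^1_k$'s is smooth of dimension $m$, which gives the last assertion. The incidence variety in $G\times B^m$ is smooth at our pencils, because their Wronskians have simple zeros. Reducedness follows from generic smoothness.

The number of pencils is $h^m$, where $h$ is the class of the divisor of pencils ramified at a point. For $b=0$ this is the degree $c_k$ of the Grassmannian $Gr(2,k+1)$. For $b=1$, $G$ is the Grassmann bundle of a rank $k$ bundle of degree $-1$ over $\mathrm{Pic}^k B$, and $h$ is numerically the Pl\"ucker class. The class $h-\frac2k[\text{fibre}]$ has vanishing top power, so $h^m=(2k-3)\frac2k\,c_{k-1}=c_k$.
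\end{proof}

\subsection{Hyperelliptic tangential covers}

Let $E=\C/(\Z+\tau\Z)$ and
\[
X=\C^2/\langle(0,1),(1,\tau)\rangle ,
\]
with coordinates $(\kappa,w)$. The projection $w:X\to E$ is a principal $\C$-bundle with non-zero class in $H^1(E,\cO)$, and up to scaling $\kappa$ it is the only one. As $X$ is biholomorphic to $(\C^*)^2$, it contains no compact curve. Adding a section at infinity gives a ruled surface $\overline X$.

\begin{definition}
A \emph{hyperelliptic tangential cover} of $E$, or simply a \emph{cover}, of genus $g\ge1$ and degree $n$ consists of
\begin{enumerate}
\item a smooth curve $D$ of genus $g$, an involution $\iota$ with rational quotient, and a fixed point $p$ of $\iota$;
\item a map $\psi=(\kappa,w):D\setminus p\to X$ such that $\kappa$ has a simple pole at $p$, and $w$ extends to a map $D\to E$ of degree $n$ with $w(p)=0$.
\end{enumerate}
We identify covers that differ by a translation of $\kappa$. A cover is \emph{good} if it has no non-trivial first order deformation, $\psi$ is an immersion, and $\psi(y)\ne\psi(\iota y)$ whenever $y\ne\iota y$.
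\end{definition}

Having just one simple pole, $\psi$ is birational onto its image, and it is determined by $w$ up to translating $\kappa$. The map $\psi+\psi\iota$ descends to $D/\iota$ and is constant, so we may arrange that $\psi\iota=-\psi$. The following rigidity goes back to \cite{TV}.

\begin{lemma}\label{lem_rigid}
The deformation space of any cover is zero-dimensional.
\end{lemma}

\begin{proof}
Consider a family with parameter $t$, normalized so that $\psi\iota=-\psi$. The pullback of $d\kappa\wedge dw$ to the total space is $\iota$-invariant. Since $w$ vanishes along $p$, it has at most a simple pole there. Dividing by $dt$ gives an invariant $1$-form on each fibre, which is holomorphic by the residue theorem and is therefore zero. So all fibres have the same image in $X$, and the family is trivial.
\end{proof}

\begin{lemma}\label{lem_construct}
Fix $g$ and $n$. If $\im\tau$ is large, the number of good covers of genus $g$ and degree $n$ is at least the coefficient of $q^n$ in $A_g$.
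\end{lemma}

\begin{proof}
Choose integers $0<m_1<\dots<m_g$ and $n_1,\dots,n_g>0$ with $\sum m_in_i=n$. We construct $\prod n_i$ covers. Summed over all choices, this gives the stated coefficient.

Consider the curves
\[
D:\quad v^2=u\prod_{i=1}^g\big((u-a_i)^2-\epsilon_i\big),
\]
with $a_i$ near $m_i^2/4$, with $\epsilon_i$ small, and with $p$ at infinity. Let $\alpha_i$ be the vanishing cycles, and extend them to a symplectic basis by cycles $\beta_i$. Let $\eta=(u^g+\cdots)\,du/2v$ be the form with zero $\alpha$-periods, and let $\omega$ be the holomorphic form with $\alpha_i$-period $n_i$.

At $\epsilon=0$ we have $\eta=d\sqrt u$, and the $i$th node joins the points $\sqrt u=\pm\sqrt{a_i}$. By the standard behaviour of periods near a nodal curve \cite[Chapter III]{Fa},
\[
\int_{\beta_i}\eta=K_i(a,\epsilon),\qquad \exp\Big(2\pi \sqrt{-1}\int_{\beta_i}\omega\Big)=\epsilon_i^{n_i}U_i(a,\epsilon),
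\]
where the $K_i$ are holomorphic and the $U_i$ are holomorphic units. With suitable orientations, $K_i(a,0)=2\sqrt{a_i}$. Hence the functions $K_i$ and $\epsilon_iU_i^{1/n_i}$ are local coordinates. So for $Q=e^{2\pi\sqrt{-1}\tau}$ small, the equations
\begin{equation}\label{eq_periods}
K_i=m_i,\qquad \epsilon_i^{n_i}U_i=Q^{m_i}
\end{equation}
have exactly $\prod n_i$ solutions near $\epsilon=0$, all reduced.

For such a solution, the periods of $(\eta,\omega)$ are $(0,n_i)$ on $\alpha_i$, and $(m_i,m_i\tau)$ modulo $(0,\Z)$ on $\beta_i$. Integrating from the point $u=0$ gives a map $\psi:D\setminus p\to X$ with $\psi\iota=-\psi$, of degree $\sum m_in_i$ over $E$. After translation by a $2$-torsion point we have $w(p)=0$, and so a cover.

The cover determines $\eta$, hence $u$ up to translation, hence $(a,\epsilon)$, and then the $m_i$ and $n_i$. So the covers obtained are distinct. A first order deformation preserves the periods, so it solves \eqref{eq_periods} and is trivial.

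As $Q\to0$, the numerator of $\eta$ tends to $\prod(u-a_i)$. The limit of the numerator of $\omega$ does not vanish at any $a_i$, because the limit form has non-zero residues. Thus $\psi$ is an immersion.

Finally, take $\psi$ as it was before the translation, and suppose that $\psi(y)=\psi(\iota y)$. Then at $y$ we have $2\kappa\in\Z$ and $\im w=\kappa\im\tau$. Let $N_i\subset D$ be the annulus over a fixed small disc about $m_i^2/4$. Outside the $N_i$, the functions $\kappa$ and $\im w$ are single valued, $\im w$ is bounded as $Q\to0$, and $\kappa$ is close to $\sqrt u$. If $y$ lies there, then $\kappa(y)=0$, and the only zero of $\kappa$ is the fixed point $u=0$.

On $N_i$ there is a branch of $\kappa$ with $|\kappa-m_i/2|<1/2$. The function $\kappa-m_i/2$ winds once along each boundary circle, so it has exactly two zeros. The two fixed points of $\iota$ in $N_i$ satisfy $2\kappa\in\Z$, so they are these zeros. In either case $y=\iota y$.
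\end{proof}

\subsection{The elliptic specialization}\label{sec_spec}

Let $S_0\to B$ be an elliptic surface with a section, also denoted $B$, and with fibre class $E$. If $b=0$, it is a K3 surface with Picard group $\Z B\oplus\Z E$ and $24$ nodal fibres. If $b=1$, it is a product $B\times E$ of non-isogenous elliptic curves. We take $\beta=B+dE$, which is ample except when $b=0$ and $d=2$.

In that exceptional case the general surface is a double plane, and only curves of genus $2$ pass through two general points. The unique solution has $g=k=2$ and is the preimage of a line, as \eqref{eq_k3} asserts. We exclude this case from now on.

Let $\Delta$ be the germ of an algebraic curve through $(S_0,\beta)$ in the moduli space of polarized surfaces, transverse to the locus where $E$ remains algebraic. By local Torelli, the family over $\Delta$ is the part $\nu=0$ of a two-parameter family $S_{s,\nu}$ of K3 surfaces or complex tori, where $s$ and $\nu$ are the periods of the holomorphic $2$-form on $E$ and on $\beta$. The elliptic fibration persists along $s=0$.

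Let $z$ be a local coordinate on $B$ at a point with smooth fibre $E_0$. Cover $E_0$ by open sets of the total space over $\Delta$ on which $z$ extends to functions $z_\alpha$. The cocycle $(z_\alpha-z_{\alpha'})/s$ on $E_0$ is the first order obstruction to deforming $E_0$. It is non-zero in $H^1(E_0,\cO)$, because the period $s$ has non-zero derivative. Therefore \emph{the blow-up of the total space along $E_0$ has exceptional divisor $\overline X$}. This divisor meets $S_0$ along its section at infinity, and the $z_\alpha/s$ are fibre coordinates on $X$.

\subsection{Nodal fibres}\label{sec_nodal}

Let $b=0$. A neighbourhood of a nodal fibre has an infinite cyclic cover, in which the fibre becomes a chain of $(-2)$-curves. Choose consecutive curves $Z_1,\dots,Z_{2d+1}$ and lift the germ of $B$ so that it meets $Z_{d+1}$. Near these curves our family is a deformation of a resolved $A_{2d+1}$ singularity. By \cite{Ar,KM} it is therefore the simultaneous resolution of
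\begin{equation}\label{eq_An}
uv=\prod_{i=1}^{2d+2}(\zeta-e_i),\qquad e_i=e_i(s,\nu),
\end{equation}
given by the graph of the functions $\xi_h=u/\prod_{i\le h}(\zeta-e_i)$. Here $\xi_h$ is a coordinate on $Z_h$, and $\zeta$ is a coordinate on $B$. The roots $e_i$ all agree when $s=0$. They are distinct when $s\ne0$, since a coincidence would produce a curve whose class is a multiple of $E$.

For a set $I\subset\{1,\dots,2d+2\}$ with $d+1$ elements, put
\[
\xi_I=u\Big/\prod_{i\in I}(\zeta-e_i),
\]
and let $W_I$ be the chart with coordinates $(\zeta,\xi_I,s,\nu)$, where $\xi_I\ne0$. For $I_0=\{1,\dots,d+1\}$ this chart contains the germ of $B$ in the resolution. For $s\ne0$, each $W_I$ is an open subset of \eqref{eq_An}. All the charts agree away from the roots.

We may thus form a new family, in a neighbourhood of $B$, by \emph{substituting} $W_I$ for $W_{I_0}$. This changes nothing over $s=0$. Over $s\neq0$, the new family maps to the old one by a local isomorphism.

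On a disc in $W_I$ with coordinate $\zeta$, the function $\xi_h$ has $\#(\{1,\dots,h\}\setminus I)$ poles. Each $Z_h$ has class $E$. Summing over $h$, we see that the substitution adds $\|I\|E$ to the class of a curve near $B$, where
\[
\|I\|=\sum_{i\in I}i-\sum_{i\in I_0}i .
\]
For $n\le d$, the sets with $\|I\|=n$ correspond bijectively to the partitions of $n$.

\subsection{Configurations}

Fix sections $x_1,\dots,x_{2k-2}$ of the family such that the points $x_i(0)$ lie in smooth fibres over distinct points $z_i\in B$. From now on, a solution includes a choice of preimage $y_i\in C$ of each $x_i$.

\begin{definition}
A \emph{configuration} consists of the following data.
\begin{enumerate}
\item A section $B'$ of $S_0\to B$, called the \emph{spine}. If $b=1$ it passes through one of the $x_i(0)$, which we relabel as the last.
\item A map $\pi_0:B\to\PP^1$ of degree $k$ with $2k-2+2b$ distinct branch values, which is a reduced point of the scheme of pencils ramified at $z_1,\dots,z_m$.
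\item Covers $D_j$ of the fibres over some of the ramification points of $\pi_0$, with origins on $B'$. There is one over each of $z_1,\dots,z_m$, and the others are called \emph{free}. If $b=1$ there is none over $z_{2k-2}$.
\item For $i\le m$, a point $y_i\ne p$ of the cover over $z_i$ that maps to $x_i(0)$, and at which $w$ is unramified.
\item If $b=0$, a set $I$ for each nodal fibre.
\end{enumerate}
We require that $g=b+\sum g(D_j)$ and $d=\sum\deg D_j+\sum\|I\|$.
\end{definition}

A configuration determines a family $\cY\to\Lambda$ as follows. On each free cover choose a point $y_j\ne p$ where $w$ is unramified. Take local coordinates $(z,w)$ on the family near its image, and let $x_j$ be the moving point $(t_j,w(y_j))$, where $t_j$ is a new parameter. Let $\Lambda$ be the germ with coordinates $s$, $\nu$ and the $t_j$.

Over $\Lambda$, take a neighbourhood of the spine and of the fibres carrying covers, and substitute the charts $W_I$. Then, for each cover $D_j$, blow up the locus over $s=0$ formed by the fibres through $x_j$. The result is $\cY$. It is smooth over $\Lambda$ except along the double curves, where it has the form $uv=s$.

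The nodal curve $C_0=B'\cup\bigcup D_j$ has a map $f_0$ to the central fibre $\cY_0$, in which $D_j\to\overline X_j$ is translated so that $y_j$ maps to $x_j$. The map $\pi_0$ and the double covers $D_j\to D_j/\iota$ define an admissible cover of degree $k$, whose source is $C_0$ with $k-2$ rational curves attached for each $j$. A family of solutions \emph{converges} to the configuration if its maps, viewed in $\cY$, converge to $f_0$ and its pencils converge to this admissible cover. The next result is proved in Appendix \ref{app}.

\begin{theorem}\label{thm_glue}
Every configuration is the limit of a family of solutions over a finite cover of $\Delta\setminus0$. If all its covers are good, then for small $s\ne0$ there is exactly one such solution. It is a reduced point of the moduli space, and its map $f$ is an immersion.
\end{theorem}

\section{Main Work}\label{sec_main}

\subsection{Counting covers on the Kummer surface}

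Write $\prod(1-q^m)^{-24}=\sum p_hq^h$, with $p_h=0$ for $h<0$.

\begin{lemma}\label{lem_yz}
Let $\gamma$ be a primitive class on a K3 surface, with $\gamma^2=2h-2$. The space of genus $0$ stable maps of class $\gamma$ has at most $p_h$ isolated points.
\end{lemma}

\begin{proof}
Over the $20$-dimensional Kuranishi space, the space of such maps has dimension at least $19$ at every point. It lies over the smooth hypersurface where $\gamma$ has type $(1,1)$. So distinct isolated points deform to distinct stable maps to a surface with Picard group $\Z\gamma$.

There, each stable map is the normalization of an integral rational curve. For $h\ge2$, the number $p_h$ counts these curves with positive multiplicities \cite{Be,FGS}. For $h=1$ they are singular fibres of an elliptic fibration, so there are at most $24$. For $h=0$ there is one, and for $h<0$ there is none.
\end{proof}

\begin{proposition}\label{prop_covers}
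Fix $n$. If $\im\tau$ is large, every cover of $E$ of degree $n$ is good, and the number of genus $g$ is the coefficient of $q^n$ in $A_g$.
\end{proposition}

\begin{proof}
Take $b=1$, $k=2$ and $d=n$, and let $A=S_{s,0}$ for small $s\ne0$. Call a hyperelliptic curve $f:C\to A$ of class $\beta$ \emph{symmetric} if $f\iota=-f$. We bound the number of these from above and from below.

\emph{The upper bound.} Let $\rho:\widetilde A\to\Km(A)$ be the double cover of the Kummer surface by the blow-up of $A$ at $A[2]$, and let $\ell_v\subset\widetilde A$ be the exceptional curves. Let $\Gamma$ be the set of $\gamma\in H^2(\Km(A),\Z)$ such that
\[
\rho^*\gamma=\beta-\sum_{v\in A[2]}a_v\ell_v
\]
for some integers $a_v$. These classes are primitive, and $\gamma^2=d-\frac12\sum a_v^2$.

A symmetric curve of genus $g$ gives a birational map from $\PP^1$ to a rational curve in $\Km(A)$, which sends the $2g+2$ branch points into the exceptional curves. At any subset of these points, attach a copy of the corresponding exceptional curve. We obtain $2^{2g+2}$ stable maps with classes in $\Gamma$. They are isolated, because rational curves on a K3 surface do not move. By Lemma \ref{lem_yz},
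\begin{equation}\label{eq_upper}
\sum_{C\text{ symmetric}}2^{2g(C)+2}\le\sum_{\gamma\in\Gamma}p_{\gamma^2/2+1}.
\end{equation}

We evaluate the right side. By the description of the Kummer lattice \cite[VIII.5]{BPV}, a vector $(a_v)$ occurs exactly when its reduction modulo $2$ lies in a certain coset of the space of affine functions on $A[2]$. To find the coset, use the divisor $B\times0+d(0\times E)$ on $S_0$. It gives the function $w_1w_2+d\,z_1z_2$ on $B[2]\times E[2]$.

For $d$ even, this coset has $4$, $24$ and $4$ elements of weights $4$, $8$ and $12$. For $d$ odd, it has $16$ elements of each of the weights $6$ and $10$. Let $\theta_1$ and $\theta_0$ be the sums of $q^{a^2/2}$ over odd and even integers $a$. Then
\begin{multline*}
4\theta_1^4\theta_0^{12}+24\theta_1^8\theta_0^8+4\theta_1^{12}\theta_0^4+16\theta_1^6\theta_0^{10}+16\theta_1^{10}\theta_0^6\\
=4\big(\theta_0\theta_1(\theta_0^2+\theta_1^2)\big)^4 .
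\end{multline*}
The first three terms involve only even powers of $q$, and the last two only odd powers. The duplication and product formulas for theta constants give
\[
\theta_0\theta_1(\theta_0^2+\theta_1^2)=2q^{1/2}\prod(1-q^{2m})^4(1+q^m)^4 .
\]
So the right side of \eqref{eq_upper} is the coefficient of $q^d$ in
\[
\frac{4\big(\theta_0\theta_1(\theta_0^2+\theta_1^2)\big)^4}{q^2\prod(1-q^{2m})^{24}}=64\prod\Big(\frac{1+q^m}{1-q^m}\Big)^8=4H(2)^4 .
\]

\emph{The lower bound.} Let $\mathcal T$ be a finite set of covers of degree at most $n$, containing all those given by Lemma \ref{lem_construct}. Put
\[
H_{\mathcal T}(x)=x+\sum_{D\in\mathcal T}x^{2g(D)+1}q^{\deg D}.
\]
Choose a spine $B\times w_0$ with $w_0\in E[2]$, and let $\pi_0$ be the quotient of $B$ by $\pm1$. Over each of the four points of $B[2]$ place either nothing or a member of $\mathcal T$, with total degree $d$.

For a suitable choice of $x_1$ and $x_2$ this is a configuration, so by the first part of Theorem \ref{thm_glue} it is a limit of hyperelliptic curves. The constant $f+f\iota$ tends to $0$, so a translation tending to $0$ makes these curves symmetric. Different choices have different limits as stable maps, and hence give different curves for small $s$.

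The left side of \eqref{eq_upper} is therefore at least the coefficient of $q^d$ in $4H_{\mathcal T}(2)^4$. The covers of Lemma \ref{lem_construct} already account for the coefficient of $q^d$ in $4H(2)^4$. So $\mathcal T$ can contain no further cover of degree $n$.
\end{proof}

\subsection{Limits of solutions}

By a \emph{hyperelliptic tail} we mean a stable pointed curve $(T,p)$ obtained by stabilizing an admissible double cover of a tree of rational curves, ramified at $p$. Let $D$ be the normalization of the component through $p$. It has an involution $\iota$ with rational quotient, and $\iota$ fixes $p$.

If $y\in D$ lies over a node of $T$, there are two possibilities. Either $y=\iota y$ and another hyperelliptic tail is attached at $y$, or $y\ne\iota y$ and these two points are joined by a node or by a connected subcurve not containing $D$.

It follows that
\begin{equation}\label{eq_h0}
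H^0(T,\cO_T(p))=\C .
\end{equation}
Indeed, a non-constant section would identify $D$ with $\PP^1$ and be constant on each attached connected subcurve. The second possibility could then not occur. Since $\iota$ has only two fixed points, $D$ would be unstable.

\begin{lemma}\label{lem_function}
Consider a family of nodal curves over a disc with parameter $\lambda$, with smooth general fibre. Let $T$ be a hyperelliptic tail in the central fibre, attached at a node $p$ with equation $uv=\lambda^a$, where $u=0$ on $T$. Let $z_\alpha$ be functions on an open cover of a neighbourhood of $T$ whose differences are divisible by $\lambda^e$, and which restrict to a coordinate on the other branch at $p$.

Then $e\le a$, and there is a function $c(\lambda)$ such that the $(z_\alpha-c)/\lambda^e$ are regular along $T\setminus p$. They have at most a simple pole at $p$, and the pole occurs exactly when $e=a$. In particular, no single function on a neighbourhood of $T$ restricts to a coordinate on the other branch.
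\end{lemma}

\begin{proof}
Let $c$ be the value of one $z_\alpha$ along a section through a smooth point of $T$. Let $\mu$ be the minimum of $e$ and the orders of vanishing of the $z_\alpha-c$ along the components of $T$. The total space is normal, so the functions $h_\alpha=(z_\alpha-c)/\lambda^\mu$ are regular along $T\setminus p$. Near $p$, write
\begin{equation}\label{eq_node}
z_\alpha-c=\sum_{i\ge0}f_i(\lambda)u^i+\sum_{i>0}f_{-i}(\lambda)v^i,\qquad f_1(0)\ne0 .
\end{equation}
Substituting $u=\lambda^a/v$ shows that $\mu\le a$. It also shows that $h_\alpha|_T$ has at most a simple pole, which occurs exactly when $\mu=a$.

If $\mu<e$, the $h_\alpha|_T$ glue to a section of $\cO_T(p)$ that vanishes at a point but is not identically zero. This contradicts \eqref{eq_h0}, so $\mu=e$. For a single function, $e$ could be taken arbitrarily large.
\end{proof}

We now choose the points $x_i(0)$ subject to three conditions.
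\begin{enumerate}
\item The fibres over the $z_i$ satisfy Proposition \ref{prop_covers} in all degrees up to $d$. For $b=0$ this holds when the $z_i$ are close to a nodal fibre, and for $b=1$ it is a condition on $E$.
\item The $z_i$ are general in the sense of Lemma \ref{lem_pencil}.
\item No section contains more than $b$ of the $x_i(0)$. For each possible spine, the remaining $x_i(0)$ are not branch values of any of the finitely many covers of degree at most $d$ with origin on that spine.
\end{enumerate}

\begin{proposition}\label{prop_limit}
Every family of solutions over a finite cover of $\Delta\setminus0$ converges to a configuration, after a further base change.
\end{proposition}

\begin{proof}
After base change, the pencils extend to an admissible cover $\pi$ over a disc with parameter $\lambda$, on whose source the maps $f$ also extend \cite{HM,Li}. Write $s=\lambda^e\cdot\text{unit}$.

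Since $\beta\cdot E=1$, exactly one component of the central fibre maps onto $B$, and it maps isomorphically to a section $B'$. The rest of the curve consists of connected \emph{tails}, each mapping into a fibre and attached to $B'$ at one point. At least $m$ of the $x_i(0)$ lie off $B'$. The tail through each of these dominates a smooth fibre, and so has positive genus.

\emph{The pencil on the spine.} Let $P$ be the component $\pi(B')$ of the target. For a tail $T$ attached at $z_T$, let $\ell(T)$ be the degree with which $T$ covers $P$. Adding the base divisor $\sum\ell(T)z_T$ to $\pi|_{B'}$ gives a $g^1_k$.

If $\ell(T)=0$, then $T$ is an admissible cover of the subtree beyond $\pi(z_T)$. Its degree is the ramification index of $\pi|_{B'}$ at $z_T$, and if this is $1$ then $T$ has genus $0$. So the $g^1_k$ is ramified wherever a tail of positive genus is attached.

By Lemma \ref{lem_pencil}, exactly $b$ of the points lie on $B'$, all $\ell(T)$ vanish, and $\pi_0=\pi|_{B'}$ is one of the $c_k$ simply branched pencils. Each tail of positive genus is thus an admissible double cover attached at a ramification point of $\pi_0$. It lies in a smooth fibre, to which Proposition \ref{prop_covers} applies. Contract its unstable components, on which $f$ is constant, to obtain a hyperelliptic tail.

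\emph{Tails of positive genus.} Let $T$ be such a tail, and apply Lemma \ref{lem_function} to the functions $z_\alpha$ of Section \ref{sec_spec}. If $f|_T$ were constant, one $z_\alpha$ would be defined near all of $T$, which the lemma forbids. The functions $(z_\alpha-c)/s$ lift $f$ to a map $\psi:T\setminus p\to X$.

As $X$ contains no compact curve, $\psi$ has a pole at $p$ and contracts every component not containing $p$. Hence $e=a$, and $(D,p,\psi)$ is a cover. It is good by Proposition \ref{prop_covers}.

We claim that $T=D$. Two conjugate points of $D$ cannot be joined in $T$, since $\psi$ separates them. Suppose that a tail $T'$ is attached at a fixed point $y$. Since $\psi$ contracts $T'$ and is an immersion at $y$, either $(z_\alpha-c)/s$ or a local coordinate along the fibre gives a single function near $T'$ that restricts to a coordinate on $D$. This contradicts Lemma \ref{lem_function}, and proves the claim.

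In \eqref{eq_node}, the coefficients $f_i$ with $i\le0$ are now divisible by $\lambda^a=uv$. So $z_\alpha-c$ is $u$ times a unit, while $s$ is $uv$ times a unit. Our maps therefore lift to the blow-up at the node as well. For a free cover, the parameter $t_j$ is defined by intersecting the curve with $\{w=w(y_j)\}$.

\emph{Tails of genus zero.} In a smooth fibre, such a tail is contracted by $f$ and may be discarded. In a nodal fibre, it lifts to the chain $Z_1\cup\dots\cup Z_{2d+1}$, since its degree is at most $d$. The nearby part of the smooth curve is then a disc in the surface \eqref{eq_An}.

The boundary of this disc is close to a circle in $B$. By the argument principle, $\zeta$ is a coordinate on the disc and $u$ has $d+1$ zeros. By \eqref{eq_An}, these are simple zeros at the roots $e_i$ with $i$ in some set $I$. Thus $\xi_I$ is a holomorphic unit on the disc. It converges on the boundary as $\lambda\to0$, and so converges to a unit on the whole disc. In the chart $W_I$, the discs therefore converge to the germ of $B$ with no tail.

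We have obtained all the data of a configuration, together with convergence to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

The moduli space of polarized surfaces with $2k-2$ points is irreducible, and the space of solutions is of finite type over it. So over a dense Zariski open set, the finiteness, cardinality and reducedness of the space of solutions do not vary, and neither does the truth of the statement that every $f$ is an immersion.

On a component that dominates, the $y_i$ are general points of $C$. As $f$ is birational, they are determined by the $x_i$, so marking them does not change the count.

Choose $\Delta$ and algebraic sections $x_i$ so that $\Delta\setminus0$ maps into this open set, with the $x_i(0)$ as above. By Proposition \ref{prop_covers}, there are finitely many configurations and all their covers are good. Theorem \ref{thm_glue} gives one reduced, immersed solution for each, and these are distinct for small $s$.

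If other solutions existed for arbitrarily small $s$, they would contain a family over a finite cover of $\Delta\setminus0$. This would contradict Proposition \ref{prop_limit} and the uniqueness in Theorem \ref{thm_glue}. Hence $N_{g,k,d}$ is the number of configurations.

Give a ramification point of $\pi_0$ the weight $x^{2g(D)+1}q^{\deg D}$ if it carries a cover $D$, and the weight $x$ if it carries none. The product of the weights has degree
\[
2(g-b)+(2k-2+2b)=2g+2k-2
\]
in $x$. A ramification point without a point condition contributes $H$. At each of $z_1,\dots,z_m$ there must be a cover $D$, with $\deg D$ choices of $y_i$, so each of these contributes $\dot H$.

If $b=0$, there is one spine and there are $c_k$ pencils. All $2k-2$ ramification points carry point conditions, and each of the $24$ nodal fibres contributes $\prod(1-q^m)^{-1}$. This gives \eqref{eq_k3}.

If $b=1$, there are $2k-2$ spines and $c_k$ pencils for each. Of the $2k$ ramification points, $2k-3$ carry point conditions and three do not. This gives \eqref{eq_ab}. \qed

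\subsection{A simple consequence}

The formulas have no cancellation, so they also decide existence. This recovers the bounds of \cite{CK,KLM} in the range $g\ge2k-2$.

\begin{corollary}
We have $N_{g,k,d}>0$ if and only if $g\ge2k-2$ and $d\ge\sum_j\binom{i_j+1}{2}$, where the $i_j$ are $2k-2+2b$ non-negative integers, as nearly equal as possible, with sum $g-b$.
\end{corollary}

\begin{proof}
For $i\ge1$, the coefficient of $q^n$ in $A_i$ is positive exactly when $n\ge\binom{i+1}2$. At least $m$ of the covers must be present, which is the condition $g\ge2k-2$. By convexity, the total degree is smallest when their genera are as nearly equal as possible.
\end{proof}

\section{Checks in Low Genera}\label{sec_low}

The following classical computations agree with the first trigonal numbers that go beyond \cite{BL1,BL2}. They are not used in the proof.

\subsection{K3 surfaces of genus six}
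The Mukai bundle $\mathcal E$ has rank $2$, five sections and $c_2=4$. Two sections that vanish at a common point have a determinant that is singular there. The resulting curve has a trigonal normalization of genus $5$.

Let $K$ be the rank $3$ kernel of the evaluation map of $\mathcal E$. Then $c_1(K)=-\beta$ and $c_2(K)=6$. These curves are parameterized by $\PP(\wedge^2K)$, and the degree of the family is
\[
c_1(\wedge^2K)^2-c_2(\wedge^2K)=40-16=24=N_{5,3,6}.
\]

\subsection{Abelian surfaces of type $(1,4)$}
The trigonal divisor in $\overline M_5$ has class $8\lambda-\delta_0$ on the locus of irreducible curves. A general pencil in a linear system $|L|$ of class $\beta$ has $\lambda=4$ and $\delta_0=24$. So the trigonal curves form a surface of degree $8$ in $|L|=\PP^3$.

The map from $S\times|L|$ to the space of all curves of class $\beta$ has degree $16$. The number of trigonal curves through four general points is therefore
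\[
8\cdot\tbinom42\cdot\beta^2/16=24=N_{5,3,4}.
\]

\appendix

\section{Structure of the Moduli Space}\label{app}

We prove Theorem \ref{thm_glue}. The method is to show that the space of deformations of a configuration has dimension at least one, and then to compute its fibre over $s=0$.

Let $r$ be the number of free covers, so that $\dim\Lambda=r+2$. Let $\mathfrak M$ be the smooth stack of prestable curves of genus $g$, of dimension $3g-3$. Prestable curves, and prestable targets for admissible covers, are needed only for $b=0$ and $k=2$, when the spine has just two nodes.

\subsection*{The dimension bound}

Let $\mathcal V$ be the germ at $f_0$ of the space of maps to the fibres of $\cY\to\Lambda$. At each node, $f_0$ is an embedding transverse to a double curve. Hence, after embedding $C_0$ in a projective space $\PP^N$, the graph of $f_0$ is a local complete intersection in $\cY_0\times\PP^N$.

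The canonical class of $\cY$ is $\sum\overline X_j$. Each $\overline X_j$ has degree $1$ on the spine and $-1$ on $D_j$, so the canonical class has degree $0$ on $C_0$. Apply the usual lower bound for the dimension of the space of local complete intersection curves \cite[I.2.15]{Ko}, which is a local statement and holds equally for the Douady space. Subtracting the parameters of the embedding in $\PP^N$, we find that every component of $\mathcal V$ has dimension at least
\[
\dim\Lambda+g-1 .
\]

All of $\mathcal V$ lies over $\nu=0$. Indeed, for $s\ne0$ a point of $\mathcal V$ gives a curve of class $\beta$ in $S_{s,\nu}$, by Section \ref{sec_nodal}. For $s=0$ it gives a curve whose class is congruent to $\beta$ modulo $E$.

Let $\mathcal H$ be the germ of the stack of admissible covers at the point determined by the configuration. Over each node of the target there is just one ramified node. So $\mathcal H$ is smooth of dimension $2g+2k-5$, and the smoothing parameters of the nodes of $C_0$ are part of a coordinate system on it \cite{HM}. Contracting the extra rational curves gives a map $\mathcal H\to\mathfrak M$.

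Let $\cK\subset\mathcal V\times_{\mathfrak M}\mathcal H$ be the subspace where $\nu=0$ and the curve passes through the $2k-2+r$ sections $x_j$. The first condition does not change the underlying set, and each of the others is one equation. Hence
\[
\dim\cK\ge(r+2)+(g-1)+(2g+2k-5)-(3g-3)-(2k-2+r)=1 .
\]

By transversality to the double curves, the smoothing parameter of each node is $s$ times a unit. So over $s\ne0$ the curves are smooth. There $\cY$ is locally isomorphic to the original family, and each condition at a moving point merely determines the parameter $t_j$. Thus, over $s\neq0$, the space $\cK$ is the scheme of solutions near the configuration.

\subsection*{The central fibre}

On the subscheme $s=0$ of $\cK$ all nodes persist, and we may examine the components one at a time.

The spine deforms as a section of $S_0$. For $b=0$ it is infinitesimally rigid, having normal bundle $\cO(-2)$. For $b=1$ its deformations are translations, and it is fixed by the point $x_{2k-2}$.

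The pencil on the spine stays ramified at the nodes. In particular it stays ramified at $z_1,\dots,z_m$, so it is fixed by condition (2) in the definition of a configuration. Its other ramification points are simple, so they fix the parameters $t_j$.

Each $D_j$ deforms with its involution, with $p$ a fixed point, and with a map to $\overline X_j$ that meets the section at infinity only at $p$, at a prescribed point. This is a deformation of the cover together with a translation of $\kappa$. Since $w$ is unramified at $y_j$, the condition of passing through $x_j$ determines the translation uniquely.

The fibre of $\cK$ over $s=0$ is therefore the product of the deformation spaces of the covers $D_j$.

\subsection*{Conclusion}

By Lemma \ref{lem_rigid} this fibre is zero-dimensional. Since $\dim\cK\ge1$, the space $\cK$ contains a curve dominating $\Delta$. This is the first assertion of Theorem \ref{thm_glue}.

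If the covers are good, the fibre is a reduced point. The local ring of $\cK$ is then a quotient of $\C\{s\}$ of dimension at least one, so $\cK\cong\Delta$. Thus there is exactly one solution for each small $s\neq0$, and it is reduced. Finally, $f_0$ is unramified when the covers are good, and this is an open condition. So the nearby maps $f$ are immersions. \qed

\end{document}
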